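\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Comp}{\mathbf{Comp}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[Dilates with composite integer parts]{Every lacunary sequence has a dilate whose integer parts are all composite}
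\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\alpha>1$, a theorem of G. Harman implies that $\fl{\xi\alpha^n}$ is prime infinitely often for almost every $\xi>0$. We prove that, however close $\alpha$ is to $1$, the numbers $\xi$ for which all these integers are composite form a set of Hausdorff dimension $1$. The same holds for every sequence with $a_{n+1}/a_n\geq 1+\kappa n^{-\gamma}$, where $\kappa>0$ and $\gamma<1/2$. The exponent is sharp: when $\gamma=1/2$, every dilate may produce infinitely many primes. For lacunary sequences we show that one finite set of primes can supply a divisor of every term, and we determine up to a logarithm how small its sieve density must be.
\end{abstract}
\maketitle

\section{Statement of results}

Let $\mathbf a=(a_n)_{n\geq1}$ be a sequence of positive real numbers tending to infinity, and put
\[
\Comp(\mathbf a)=\{\xi>0:\fl{\xi a_n}\text{ is composite for all but finitely many }n\}.
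\]
G. Harman \cite{Harman} proved that $\Comp(\mathbf a)$ has Lebesgue measure zero if $a_{n+1}>a_n+1$ for large $n$ and $\sum 1/\log a_n$ diverges. This leaves the problem of deciding when there are any exceptions at all.

The most studied case is $a_n=\alpha^n$. For a few values of $\alpha$, such as $3/2$ and $4/3$, the sequence $\fl{\xi\alpha^n}$ is known to have infinitely many composite terms \cite{FormanShapiro,DubickasNovikas}. Sequences in which \emph{all} large terms are composite have been obtained in two ways. When $\alpha$ is large one can use nested intervals. For instance, if $\alpha>3$ then by a theorem of R. Tijdeman \cite{Tijdeman} all terms can be made even; see also \cite{BakerHarman}, where $\alpha$ is the variable. When $\alpha$ is a suitable Pisot or Salem number one can use linear recurrences \cite{AlkauskasDubickas,Dubickas,HIKK}. Neither method applies to a general $\alpha$ close to $1$, and to our knowledge the problem has remained open there.

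We solve it for every $\alpha>1$, and for sequences that grow much more slowly. Write
\[
M_{\mathbf a}(x)=\#\{n:x\leq a_n<2x\},\qquad
\Lambda(x)=(\log x)\exp\bigl(-5\sqrt{\log\log x}\bigr).
\]
A subset of an open half-line is called \emph{thick} if it meets every open subinterval in a set of Hausdorff dimension $1$.

\begin{theorem}
\label{thm:main}
Suppose that $M_{\mathbf a}(x)=O(\Lambda(x))$ as $x\to\infty$. Then $\Comp(\mathbf a)$ is thick, and so is the intersection of countably many such sets. Moreover, for every sufficiently large $X$, the set of $\xi\in[X,2X]$ such that $\fl{\xi a_n}$ is composite for all $n\geq1$ has Hausdorff dimension $1$.
\end{theorem}

For a lacunary sequence, the divisors can be taken from a finite set of primes that is prescribed in advance. If $\cP$ is a finite set of primes, let $V(\cP)=\prod_{p\in\cP}(1-1/p)$.

\begin{theorem}
\label{thm:finite}
There are absolute constants $c_0,C_0>0$ with the following property. Let $0<\epsilon\leq1/2$, let $a_{n+1}/a_n\geq1+\epsilon$ for all $n$, and let $\cP$ be a finite set of primes with
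\[
V(\cP)\leq \frac{c_0\,\epsilon}{\log(1/\epsilon)}.
\]
Then there exists $\xi>0$ such that every $\fl{\xi a_n}$ is a positive multiple of some $p\in\cP$. The set of such $\xi$ has Hausdorff dimension at least $1-C_0V(\cP)/\epsilon$.
\end{theorem}

In particular, one can take for $\cP$ the primes up to $\epsilon^{-C/\epsilon}$, with $C$ absolute. The hypothesis has the same shape as the bound $\inf_n\|\xi a_n\|\gg\epsilon/\log(1/\epsilon)$ which Y. Peres and W. Schlag \cite{PeresSchlag} obtained for a suitable $\xi$; see \cite{Moshchevitin} for sublacunary sequences. In their problem the set to be avoided has one interval per period. Here it has $\prod_{p\in\cP}(p-1)$ intervals per period, and they are irregularly spaced.

Both hypotheses are close to best possible.

\begin{theorem}
\label{thm:sharp}
\leavevmode
\begin{itemize}
\item[(i)] There is a sequence with $\sqrt n\leq\log a_n\leq\sqrt{n+1/2}$, and hence with $M_{\mathbf a}(x)=O(\log x)$, such that $\Comp(\mathbf a)=\emptyset$.
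\item[(ii)] If $V(\cP)\geq3\epsilon>0$, there is a sequence with $a_{n+1}/a_n\geq1+\epsilon$ such that, for every $\xi>0$, infinitely many of the integers $\fl{\xi a_n}$ have no divisor in $\cP$.
\end{itemize}
\end{theorem}

This determines the critical exponent of growth.

\begin{corollary}
\label{cor:threshold}
Fix $\gamma\geq0$, and consider the sequences $\mathbf a$ that satisfy $a_{n+1}/a_n\geq1+\kappa n^{-\gamma}$ for some $\kappa>0$ and all $n$. If $\gamma<1/2$, then $\Comp(\mathbf a)$ is thick for all of them. If $\gamma\geq1/2$, then it is empty for some of them.
\end{corollary}

For geometric progressions we may also vary the base, and we can keep the terms far from the primes.

\begin{corollary}
\label{cor:powers}
Consider the condition
\begin{equation}
\label{eq:far}
|\xi\alpha^n-p|\geq n\exp\bigl(-5\sqrt{\log n}\bigr)\quad\text{for all large $n$ and all primes $p$.}
\end{equation}
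For every $\alpha>1$ it holds for a thick set of $\xi>0$. For every $\xi>0$ it holds for a thick set of $\alpha>1$.
\end{corollary}

For comparison, the average gap between primes near $\xi\alpha^n$ is about $n\log\alpha$.

\begin{remark}
Our results do not decide what happens when $M_{\mathbf a}(x)$ lies between $\Lambda(x)$ and $\log x$. Nor do they apply to a specified pair $(\xi,\alpha)$, such as $(1,3/2)$.
\end{remark}

\section{Preliminaries}

Suppose that a set of integers has density at most $\delta$ in every interval of length $R$. The method of \cite{PeresSchlag} keeps $\fl{\xi a_n}$ out of this set when $\delta\log R\cdot\sup M_{\mathbf a}$ is small. For the primes, the Brun--Titchmarsh inequality gives $\delta=2/\log R$, so nothing is gained by increasing $R$.

We will instead split a sifted set into classes, each of which is sparse on its own scale. Each class is then deleted in advance, when its scale is reached, and a potential function accounts for the pending deletions. This use of a partition is due to E. Nesharim and D. Simmons \cite{NesharimSimmons}, who applied the potential game of \cite[Appendix C]{FSU} to J. An's partition \cite{An} of the rational points in the plane. Our new ingredient is the partition in Lemma \ref{lem:partition}.

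The only results used without proof are Mertens' estimate $\sum_{p\leq z}1/p=\log\log z+O(1)$ and, in Section \ref{sec:sharp}, the prime number theorem in the form $\pi(x)=\operatorname{li}(x)+O(x/\log^3x)$.

\subsection{Combinations of residue classes}
For a periodic function $g:\Z\to\mathbb R$, let $\E g$ be its mean over a period. For $R\in\N$ put
\[
S_Rg(n)=\frac1{2R}\sum_{-R\leq t<R}g(n+t).
\]
Given periodic functions $g$ and $h$, we write $g\prec h$ if there is a finite representation
\begin{equation}
\label{eq:dominate}
g=\sum_j b_j\one_{r_j+d_j\Z}\qquad\text{with}\qquad\sum_j|b_j|\one_{d_j\Z}\leq h\ \text{ on }\Z.
\end{equation}
Translating $g$ changes only the $r_j$, so $g\prec h$ implies $S_Rg\prec h$. If also $g'\prec h'$, then $g\pm g'\prec h+h'$ and $gg'\prec hh'$. The last assertion holds because a class modulo $d$ and a class modulo $d'$ meet in at most one class modulo the least common multiple $[d,d']$, while $\one_{d\Z}\one_{d'\Z}=\one_{[d,d']\Z}$.

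\begin{lemma}
\label{lem:variance}
If $g\prec h$, then
\[
\sup_n|S_Rg(n)-\E g|\leq\frac{h(0)}{2R}\qquad\text{and}\qquad \E\bigl[(S_Rg-\E g)^2\bigr]\leq\frac{\E[h^2]}{2R}.
\]
\end{lemma}

\begin{proof}
Among $2R$ consecutive integers, the number lying in a given class modulo $d$ differs from $2R/d$ by at most $1$. Since $\sum_j|b_j|\leq h(0)$, the first bound follows.

For the second, consider two classes $r+d\Z$ and $r'+d'\Z$. The density of the set of $n$ with $n+t$ in the first and $n+t'$ in the second is $1/[d,d']$ if $r-t\equiv r'-t'$ modulo $\gcd(d,d')$, and is $0$ otherwise. For fixed $t$, the sum of these densities over $-R\leq t'<R$ therefore differs from $2R/(dd')$ by at most $1/[d,d']$. Expanding the square gives
\[
\E\bigl[(S_Rg-\E g)^2\bigr]\leq\frac1{2R}\sum_{j,j'}\frac{|b_j||b_{j'}|}{[d_j,d_{j'}]}
=\frac1{2R}\,\E\Bigl[\Bigl(\sum_j|b_j|\one_{d_j\Z}\Bigr)^2\Bigr]\leq\frac{\E[h^2]}{2R}.\qedhere
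\]
\end{proof}

\subsection{A partition of a sifted set}
\label{sec:partition}
Let $\cP$ be a set of primes not exceeding $z$, and let $\cR$ be the set of integers with no divisor in $\cP$. Let $A$ be an integer, and assume that
\begin{equation}
\label{eq:parameters}
\ell:=\sum_{p\in\cP}\frac1p\geq1\qquad\text{and}\qquad A\geq120\,\ell.
\end{equation}
Note that $z\geq5$. Let $s\geq1$ be the least integer with $(A/2)^s\geq\log z$, and put
\[
R_i=2^{A^i}\quad(i\geq1),\qquad c=\frac1{8A}.
\]

\begin{lemma}
\label{lem:partition}
There are a partition $\cR=\cR_0\cup\dots\cup\cR_s$ and positive numbers $\delta_0,\dots,\delta_s$ such that any $R_{i+1}$ consecutive integers include at most $\delta_iR_{i+1}$ elements of $\cR_i$, and
\begin{equation}
\label{eq:cost}
\sum_{i=0}^s\delta_iR_{i+1}^{\,c}\leq10e^{-\ell}.
\end{equation}
\end{lemma}

Mean square estimates for sifted sets in short intervals are classical \cite{HausmanShapiro,Friedlander,MontgomeryVaughan}. They show that dense clusters are rare. We also need clusters of clusters to be rare, and so on, so we apply such an estimate repeatedly to its own error term.

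\begin{proof}
Let $\omega(n)$ be the number of $p\in\cP$ that divide $n$. Let $K$ be the least even integer with $K\geq8\ell$, so that $K\leq10\ell$ and $A\geq12K$. We use the weight of Brun's pure sieve and its unsigned version,
\[
\nu=\sum_{j=0}^K(-1)^j\binom{\omega}{j},\qquad w=\sum_{j=0}^K\binom{\omega}{j}.
\]
The function $\binom\omega j$ is the sum of $\one_{d\Z}$ over the products $d$ of $j$ distinct primes from $\cP$. Hence $\nu\prec w$ and $1\leq w\leq w(0)\leq z^K$. We have $\nu=1$ on $\cR$, and $0\leq\nu=\binom{\omega-1}{K}\leq\binom\omega K$ elsewhere. It follows that
\begin{equation}
\label{eq:mean}
\E\nu\leq V(\cP)+\frac{\ell^K}{K!}\leq e^{-\ell}+(e/8)^K\leq2e^{-\ell}.
\end{equation}
For $q\in\N$ we have $w\leq q^K(1+1/q)^\omega$, and so $w^q\leq q^{qK}e^\omega$. Also
\[
\E[e^\omega]=\prod_{p\in\cP}\Bigl(1+\frac{e-1}p\Bigr)\leq e^{2\ell}\leq e^{K/4}.
\]
Since $4\leq e^{K/4}$ and $\log q\leq q-1$, we obtain
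\begin{equation}
\label{eq:moments}
\E[(4w)^q]\leq\exp\bigl(K(q/4+q\log q+1/4)\bigr)\leq e^{Kq^2}.
\end{equation}

Define nonnegative periodic functions by
\[
g_0=\nu,\qquad g_i=(S_{R_i}g_{i-1}-\E g_{i-1})^2\quad(i\geq1),\qquad h_i=\tfrac14(4w)^{2^i}\quad(i\geq0).
\]
Put $\tau_0=2e^{-\ell}$, and $\tau_i=R_i^{-1/2}$ for $i\geq1$.

\begin{claim}
\label{claim:induction}
For all $i\geq0$ we have $g_i\prec h_i$ and $\E g_i\leq\tau_i$.
\end{claim}

\begin{proof}[Proof of the claim]
The case $i=0$ was shown above. Let $i\geq1$ and assume the claim for $i-1$. Since $0\leq\E g_{i-1}\leq1\leq h_{i-1}$, we have $g_i\prec(2h_{i-1})^2=h_i$. Lemma \ref{lem:variance} and \eqref{eq:moments} give
\[
\E g_i\leq R_i^{-1}\E\bigl[(4w)^{2^i}\bigr]\leq R_i^{-1}\exp(K4^i)\leq R_i^{-1/2}.
\]
The last step uses $2K4^i\leq A^i\log2$, which follows from $A\geq12K$.
\end{proof}

Now put $\theta_0=1$ and $\theta_{i+1}=\tau_i^2$, and let $B_i=\{n\in\Z:g_i(n)\geq\theta_i\}$. Then $\cR\subset B_0$. By the choice of $s$,
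\[
\log_2h_s(0)\leq2^s\log_2(4z^K)\leq2^{s+1}K\log z\leq2KA^s\leq\tfrac12A^{s+1}.
\]
Thus $h_s(0)\leq R_{s+1}^{1/2}$. The first bound of Lemma \ref{lem:variance} now shows that $|S_{R_{s+1}}g_s-\E g_s|<\tau_s$ everywhere, that is, $B_{s+1}=\emptyset$.

Place $n\in\cR$ in $\cR_i$ if $i\geq0$ is the least index with $n\notin B_{i+1}$. This defines a partition of $\cR$ into $\cR_0,\dots,\cR_s$, with $\cR_i\subset B_i\setminus B_{i+1}$.

Let $Y$ be a set of $R_{i+1}$ consecutive integers that contains some $n\in\cR_i$. Since $n\notin B_{i+1}$, Claim \ref{claim:induction} gives $S_{R_{i+1}}g_i(n)<2\tau_i$. The range of this average contains $Y$, and $g_i\geq0$, so
\[
\theta_i\,\#(\cR_i\cap Y)\leq\sum_{y\in Y}g_i(y)\leq4\tau_iR_{i+1}.
\]
We have $\theta_1=4e^{-2\ell}$, and $\theta_i=R_i^{-1/A}$ for $i\geq2$. In both cases $\theta_i\geq R_i^{-1/4}$. We may therefore take $\delta_0=8e^{-\ell}$, and $\delta_i=4R_i^{-1/4}$ for $i\geq1$.

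Finally, $R_1^c=2^{1/8}$, and $R_{i+1}^c=R_i^{1/8}$ for $i\geq1$. The sum in \eqref{eq:cost} is thus at most
\[
9e^{-\ell}+4\sum_{i\geq1}2^{-A^i/8}\leq9e^{-\ell}+8\cdot2^{-15\ell}\leq10e^{-\ell}.\qedhere
\]
\end{proof}

\subsection{Deleting intervals in advance}
A \emph{dyadic interval of level $k$} is an interval $[j2^{-k},(j+1)2^{-k}]\subset[0,1]$ with $j\in\Z$. The next lemma is a form of the potential argument in \cite[Appendix C]{FSU}; see also \cite{BHNS}. We give the proof because our exponent has to vary with the level.

\begin{lemma}
\label{lem:potential}
Let $(\eta_k)_{k\geq0}$ be a sequence in $(0,1/2]$. For a dyadic interval $I$ of level $k$, put $\mu(I)=\prod_{0\leq j<k}2^{\eta_j-1}$. Suppose that each such $I$ is assigned a family $\cA(I)$ of dyadic subintervals of $I$ with
\begin{equation}
\label{eq:budget}
\sum_{J\in\cA(I)}\mu(J)\leq\frac{\eta_k}4\,\mu(I).
\end{equation}
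Then the set $G=[0,1]\setminus\bigcup_I\bigcup_{J\in\cA(I)}J$ has Hausdorff dimension at least $1-\limsup_k\eta_k$.
\end{lemma}

\begin{proof}
Fix $0<\sigma<1-\limsup_k\eta_k$, so that $\mu(J)=O(|J|^\sigma)$. Suppose that $G$ has $\sigma$-dimensional Hausdorff measure zero. Then $G$ and the dyadic rationals of $[0,1]$ can be covered by countably many open intervals $U$, with $|U|\leq1$ and with $\sum|U|^\sigma$ as small as we wish. Each $U$ meets at most three dyadic intervals of length in $(|U|/2,|U|]$. Let $\cU$ be the family of all dyadic intervals that arise in this way. We may assume that $\sum_{J\in\cU}\mu(J)\leq1/2$.

We choose dyadic intervals $[0,1]=I_0\supset I_1\supset\cdots$, with $I_k$ of level $k$, such that
\begin{equation}
\label{eq:invariant}
\sum_{\substack{J\in\cD_k\\ J\subset I_k}}\mu(J)\leq\frac12\,\mu(I_k),\qquad\text{where }\cD_k=\cU\cup\bigcup_{j<k}\cA(I_j).
\end{equation}
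This holds for $k=0$. Suppose that it holds for $k$. By \eqref{eq:budget}, the members of $\cD_{k+1}$ contained in $I_k$ have total weight at most $\frac12(1+\eta_k/2)\mu(I_k)<\mu(I_k)$. In particular,
\begin{equation}
\label{eq:alive}
I_k\notin\cD_{k+1}.
\end{equation}
So each of these members lies in exactly one half of $I_k$. Let $I_{k+1}$ be a half that carries at most half of their weight. Then \eqref{eq:invariant} holds for $k+1$, because
\[
\tfrac14(1+\eta_k/2)\mu(I_k)\leq\tfrac14\,2^{\eta_k}\mu(I_k)=\tfrac12\mu(I_{k+1}).
\]

Let $u$ be the common point of the $I_k$. If $u$ lay in one of the intervals $U$, then some $I_k$ would belong to $\cU$, contrary to \eqref{eq:alive}. Hence $u\notin G$, and $u$ is not a dyadic rational. The first fact gives $u\in J\in\cA(I)$ for some $I$ and $J$. The second forces $I=I_j$ and $J=I_k$ with $j\leq k$. This again contradicts \eqref{eq:alive}.
\end{proof}

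\section{Proofs of Theorems \ref{thm:main} and \ref{thm:finite}}

We work with families of functions, so that either $\xi$ or $\alpha$ can serve as the variable.

\begin{definition}
A countable family $\cF$ of $C^1$ functions $f:[0,1]\to\mathbb R$ is \emph{regular} if $f'>0$ and $(f')^{-1/2}$ is $1$-Lipschitz for every $f\in\cF$. For such a family and $m\in\Z$, put
\[
N(m)=\sup_{u\in[0,1]}\#\{f\in\cF:2^m\leq f'(u)<2^{m+1}\}.
\]
\end{definition}

The following lemma converts the partition into a schedule of deletions.

\begin{lemma}
\label{lem:schedule}
Let $\cP,\cR,\ell,A,s,c$ be as in Section \ref{sec:partition}, and let $\cF$ be regular. Let $\cM$ be a set of integers $m\geq2A^{s+1}$, and suppose that $N(m-1)$, $N(m)$ and $N(m+1)$ are at most $M$ for all $m\in\cM$. Then each dyadic interval $I$ can be assigned a family $\cA(I)$ of dyadic subintervals such that the following hold.
\begin{itemize}
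\item[(a)] $\sum_{J\in\cA(I)}(|J|/|I|)^{1-c}\leq540\,Me^{-\ell}$.
\item[(b)] $\cA(I)$ is empty unless the level of $I$ lies in $[m/2,m]$ for some $m\in\cM$.
\item[(c)] If $f\in\cF$, $m\in\cM$, $2^m\leq f'(u)<2^{m+1}$ and $\fl{f(u)}\in\cR$, then $u$ lies in a member of some $\cA(I)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $I$ have level $k$, let $0\leq i\leq s$, and put $m=k+A^{i+1}-3$. If $m\notin\cM$, let $\cA_i(I)=\emptyset$. Otherwise, let $\cA_i(I)$ consist of the dyadic subintervals of $I$ of level $m+3$ that contain a point $v$ with
\begin{equation}
\label{eq:danger}
2^m\leq f'(v)<2^{m+1}\quad\text{and}\quad\fl{f(v)}\in\cR_i
\end{equation}
for some $f\in\cF$. Put $\cA(I)=\bigcup_i\cA_i(I)$.

For every $m\in\cM$ and $0\leq i\leq s$, the integer $k=m+3-A^{i+1}$ satisfies $m/2+3\leq k\leq m$. This gives (b). It also gives (c): choose $i$ with $\fl{f(u)}\in\cR_i$, and take an interval $I$ of this level $k$ that contains $u$.

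To prove (a), fix $I$ and $i$ with $m\in\cM$, and let $f$ satisfy \eqref{eq:danger} at some $v\in I$. Since $|I|\leq2^{-m/2}/8$, regularity shows that $2^{m/2}(f')^{-1/2}$ lies between $2^{-1/2}-1/8$ and $9/8$ throughout $I$. Hence
\[
2^{m-1}\leq f'<2^{m+2}\quad\text{on }I.
\]
Evaluating at one point of $I$, we see that there are at most $3M$ such functions $f$.

For each of them, $f(I)$ has length at most $2^{m+2-k}=R_{i+1}/2$. By Lemma \ref{lem:partition}, the function $\fl f$ takes at most $\delta_iR_{i+1}$ values in $\cR_i$ on $I$. Each value is taken on a subinterval of $I$ of length at most $2^{1-m}$, which meets at most $18$ dyadic intervals of level $m+3$. Thus
\[
\#\cA_i(I)\leq54\,M\delta_iR_{i+1}.
\]
Every $J\in\cA_i(I)$ has $|J|/|I|=1/R_{i+1}$, so (a) follows from \eqref{eq:cost}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $z=\max\cP$ and $\ell=\sum_{p\in\cP}1/p$. Since
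\[
-\log V(\cP)\leq\ell+\sum_p\frac1{2p(p-1)}\leq\ell+\frac12,
\]
we have $e^{-\ell}\leq2V(\cP)$. Hence $e^\ell\geq y:=\log(1/\epsilon)/(2c_0\epsilon)$. If $c_0$ is small, then $y\geq e$, so $\ell\geq1$ and
\[
\frac{\epsilon e^\ell}{\ell}\geq\frac{\epsilon y}{\log y}\gg\frac1{c_0\log(1/c_0)},
\]
with an absolute implied constant. We can therefore fix $c_0$ so that $A=\fl{\epsilon e^\ell/40000}$ satisfies \eqref{eq:parameters}.

Choose $X$ with $Xa_1\geq2^{2A^{s+1}}$. The functions $f_n(u)=X(1+u)a_n$ form a regular family with $N(m)\leq1+1/\epsilon\leq2/\epsilon$ for all $m$. Apply Lemma \ref{lem:schedule} with $M=2/\epsilon$ and $\cM=\{m:m\geq2A^{s+1}\}$. By the choice of $A$,
\[
540\,Me^{-\ell}\leq\frac1{32A}=\frac c4.
\]
So Lemma \ref{lem:potential} applies with $\eta_k=c$ for all $k$, in which case $\mu(I)=|I|^{1-c}$. It yields a set $G$ of dimension at least $1-c>0$, where $c=1/(8A)\ll V(\cP)/\epsilon$. If $u\in G$ and $\xi=X(1+u)$, then (c) shows that none of the positive integers $\fl{\xi a_n}$ belongs to $\cR$.
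\end{proof}

For Theorem \ref{thm:main} we let the set of primes grow with the scale.

\begin{proposition}
\label{prop:growing}
There is an absolute constant $m_0\geq2$ with the following property. Let $\cF$ be a regular family with $f'\geq2^{m_0}$ for all $f\in\cF$, and suppose that
\begin{equation}
\label{eq:count}
N(m)\leq m\exp\bigl(-\tfrac92\sqrt{\log m}\bigr)\qquad(m\geq m_0).
\end{equation}
Then there is a set $G\subset[0,1]$ of Hausdorff dimension $1$ such that, for all $u\in G$ and $f\in\cF$, the integer $\fl{f(u)}$ is divisible by a prime $p\leq f'(u)^{1/2}$.
\end{proposition}

\begin{proof}
All implied constants in this proof are absolute. For $j\geq0$ define $T_j$, $A_j$ and $z_j$ by
\[
T_j=\exp\sqrt{j\log2},\qquad A_j=\lceil2T_j\rceil,\qquad\log z_j=\frac{2^j}{18\,T_j^3}.
\]
Let $\cP_j$ be the set of all primes up to $z_j$, and put $\cM_j=\Z\cap[2^j,2^{j+1})$. We will take $m_0=2^{j_0}$, with $j_0$ a large absolute constant.

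Let $j\geq j_0$. By Mertens' estimate, $\ell_j=\sum_{p\in\cP_j}1/p$ satisfies $e^{\ell_j}\asymp2^jT_j^{-3}$. So \eqref{eq:parameters} holds for $\cP_j$ and $A_j$. Let $s_j$ be the corresponding value of $s$. By its minimality,
\[
T_j^{s_j-1}\leq(A_j/2)^{s_j-1}<\log z_j\leq2^j=T_j^{\log T_j}.
\]
Hence $2^{s_j-1}\leq T_j$, and
\[
2A_j^{s_j+1}=2A_j^2\cdot2^{s_j-1}(A_j/2)^{s_j-1}\leq18\,T_j^3\log z_j=2^j.
\]
Thus Lemma \ref{lem:schedule} applies to $\cP_j$, $A_j$ and $\cM_j$. By \eqref{eq:count}, and since $N(m)=0$ for $m<m_0$, we can take $M\ll2^jT_j^{-9/2}$. We obtain families $\cA^{(j)}(I)$ with
\begin{equation}
\label{eq:costj}
\sum_{J\in\cA^{(j)}(I)}\bigl(|J|/|I|\bigr)^{1-1/(8A_j)}\ll T_j^{-3/2}.
\end{equation}

Put $\cA(I)=\bigcup_{j\geq j_0}\cA^{(j)}(I)$. Define $\eta_k=1/(8A_{t+1})$ for $2^t\leq k<2^{t+1}$, $t\geq0$, and let $\eta_0=\eta_1$. This sequence is nonincreasing and tends to zero.

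We check \eqref{eq:budget}. By (b), the family $\cA([0,1])$ is empty. If $I$ has level $k$ with $2^t\leq k<2^{t+1}$, then by (b) only $j=t$ and $j=t+1$ can contribute to $\cA(I)$. In particular we may assume that $t\geq j_0-1$. For these two values of $j$ and all $k'\geq k$ we have $\eta_{k'}\leq1/(8A_j)$. So for every dyadic $J\subset I$,
\[
\mu(J)/\mu(I)\leq\bigl(|J|/|I|\bigr)^{1-1/(8A_j)}.
\]
By \eqref{eq:costj}, the left side of \eqref{eq:budget} is $O(T_t^{-3/2})\mu(I)$, whereas $\eta_k\gg T_t^{-1}$. Hence \eqref{eq:budget} holds if $j_0$ is large enough.

Lemma \ref{lem:potential} now gives a set $G$ of dimension $1$. Let $u\in G$ and $f\in\cF$. Then $2^m\leq f'(u)<2^{m+1}$ for some $m\in\cM_j$ with $j\geq j_0$. By (c), the integer $\fl{f(u)}$ is divisible by a prime $p\leq z_j\leq2^{m/2}\leq f'(u)^{1/2}$.
\end{proof}

\begin{definition}
A sequence $(f_n)$ of $C^2$ functions on a nondegenerate compact interval $Y$, with $f_n'>0$, is \emph{admissible} if, uniformly on $Y$,
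\[
f_n'\to\infty,\qquad f_n''/(f_n')^{3/2}\to0,\qquad f_n/(f_n')^{1/2}\to\infty,
\]
and if $\sup_{u\in Y}\#\{n:x\leq f_n'(u)<2x\}=O(\Lambda(x))$ as $x\to\infty$.
\end{definition}

\begin{proposition}
\label{prop:admissible}
For each $l\geq1$, let $(f_{l,n})_{n\geq1}$ be an admissible sequence on $Y$. Then there is a set of $u\in Y$ of Hausdorff dimension $1$ such that, for each $l$, the integer $\fl{f_{l,n}(u)}$ is composite for all large $n$.
\end{proposition}

\begin{proof}
Admissibility is preserved by an increasing affine change of variable, so we may take $Y=[0,1]$. Let $N_l(m)$ be the counting function of the $l$th sequence. Since $\Lambda(2^m)\ll m\exp(-5\sqrt{\log m})$, there is $m_l\geq m_0$ such that
\[
N_l(m)\leq2^{-l}m\exp\bigl(-\tfrac92\sqrt{\log m}\bigr)\qquad(m\geq m_l).
\]
Discard finitely many terms of the $l$th sequence, so that every remaining term $f$ satisfies
\[
f'\geq2^{m_l},\qquad|f''|\leq(f')^{3/2},\qquad f>(f')^{1/2}+1.
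\]
The remaining terms of all the sequences together form a regular family satisfying the hypotheses of Proposition \ref{prop:growing}. For $u$ in the resulting set $G$, each $\fl{f(u)}$ has a prime divisor $p\leq f'(u)^{1/2}<\fl{f(u)}$, and so is composite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The sequence $f_n(\xi)=\xi a_n$ is admissible on every nondegenerate compact interval $Y\subset(0,\infty)$. Proposition \ref{prop:admissible} therefore gives both assertions about thickness.

For the last assertion, let $X\geq1$ and consider the regular family $f_n(u)=X(1+u)a_n$. It has
\[
N(m)\leq\sup_{x\leq2^m}M_{\mathbf a}(x)=O(\Lambda(2^m)),
\]
because $M_{\mathbf a}$ is bounded on bounded sets and $\Lambda$ eventually increases to infinity. So there is $m_*\geq m_0$, independent of $X$, such that the inequality in \eqref{eq:count} holds for $m\geq m_*$. If $X\min_na_n\geq2^{m_*}$, then $N(m)=0$ for $m<m_*$, and Proposition \ref{prop:growing} applies. Since $f_n\geq f_n'\geq4$, we have $\fl{f_n}>(f_n')^{1/2}$. Hence all the integers $\fl{f_n(u)}$ are composite for $u\in G$.
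\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:powers}]
Put $H_n=\lceil n\exp(-5\sqrt{\log n})\rceil$. List the expressions $\xi\alpha^n+k$, with $n\geq1$, $k\in\Z$ and $|k|\leq H_n$, in order of increasing $n$. Regard them as functions of $\xi$ on a compact subinterval of $(0,\infty)$, or as functions of $\alpha$ on a compact subinterval of $(1,\infty)$.

In both cases the resulting sequence is admissible. The three limit conditions follow from exponential growth. The derivative is $\alpha^n$ or $n\xi\alpha^{n-1}$, and it grows by a factor of at least $\alpha$ when $n$ increases by $1$. So it lies in $[x,2x)$ for only $O(1)$ values of $n$. For large $x$ these values satisfy $n\asymp\log x$, and therefore $2H_n+1=O(\Lambda(x))$.

By Proposition \ref{prop:admissible}, there is a set of dimension $1$ in the given interval on which $\fl{\xi\alpha^n}+k$ is composite for all large $n$ and all $|k|\leq H_n$. This implies \eqref{eq:far}.
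\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}
\label{sec:sharp}

Both examples come from the first moment argument for random coverings, which goes back to A. Dvoretzky \cite{Dvoretzky}.

\begin{lemma}
\label{lem:random}
Let $\cS\subset\Z$, and let $Y_n=[y_n,y_n']$ with $1\leq y_n<y_n'\leq y_{n+1}$. Let $\rho_n\geq0$ satisfy
\[
y_N'\exp\Bigl(-\sum_{n\leq N}\rho_n\Bigr)\to0\qquad(N\to\infty).
\]
Suppose that for each integer $t\geq2$ the following holds for all large $n$: for every $\xi\in[1/t,t]$, the set $\cS+[0,3/4)$ occupies a proportion at least $\rho_n$ of the interval $\xi Y_n$. Then there are $a_n\in Y_n$ such that, for every $\xi>0$, we have $\fl{\xi a_n}\in\cS$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Choose the $a_n\in Y_n$ independently and uniformly. Fix $t$, and fix $n_0$ such that the hypothesis holds for $n\geq n_0$. Given $N\geq n_0$, cover $[1/t,t]$ by $O(ty_N')$ intervals $[\xi_0,\xi_0+1/(4y_N')]$ with $\xi_0\in[1/t,t]$.

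If $n\leq N$ and $\xi_0a_n\in\cS+[0,3/4)$, then $\fl{\xi a_n}\in\cS$ for every $\xi$ in the interval that starts at $\xi_0$. The probability that some $\xi_0$ admits no such $n$ in $[n_0,N]$ is
\[
O\Bigl(ty_N'\exp\Bigl(-\sum_{n_0\leq n\leq N}\rho_n\Bigr)\Bigr),
\]
which tends to zero. So almost surely, every $\xi\in[1/t,t]$ has $\fl{\xi a_n}\in\cS$ for some $n\geq n_0$. There are only countably many pairs $(t,n_0)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i) Let $\cS$ be the set of primes, and let $Y_n=[e^{\sqrt n},e^{\sqrt{n+1/2}}]$. Uniformly for $\xi\in[1/t,t]$, we have $\xi Y_n=[x,x+y]$ with $\log x\sim\sqrt n$ and $y\asymp x/\log x$. By the prime number theorem, this interval contains $(1+o(1))y/\sqrt n$ primes. We may therefore take $\rho_n=2/(3\sqrt n)$. Then $\sum_{n\leq N}\rho_n\sim\frac43\sqrt N$, while $\log y_N'\sim\sqrt N$, so Lemma \ref{lem:random} applies.

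(ii) Let $\cS$ be the set of integers with no divisor in $\cP$, and let $Y_n=[e^{2\epsilon n},e^{2\epsilon n+\epsilon}]$. Any choice of $a_n\in Y_n$ has $a_{n+1}/a_n\geq e^\epsilon\geq1+\epsilon$. Since $\cS$ is periodic, the proportion in Lemma \ref{lem:random} tends to $\frac34V(\cP)\geq\frac94\epsilon$, uniformly for $\xi\in[1/t,t]$. So the lemma applies with $\rho_n=\frac{17}8\epsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
Let $\gamma<1/2$. We have $\log a_{n+1}-\log a_n\gg n^{-\gamma}$, and so $\log a_n\gg n^{1-\gamma}$ for large $n$. For large $x$, the terms in $[x,2x)$ therefore have $n\ll(\log x)^{1/(1-\gamma)}$, and
\[
M_{\mathbf a}(x)\ll(\log x)^{\gamma/(1-\gamma)}.
\]
The exponent is less than $1$, so Theorem \ref{thm:main} applies.

If $\gamma\geq1/2$, take the sequence of Theorem \ref{thm:sharp}(i). It satisfies
\[
a_{n+1}/a_n\geq1+\sqrt{n+1}-\sqrt{n+1/2}\geq1+\tfrac16n^{-\gamma}.\qedhere
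\]
\end{proof}

\end{document}
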